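\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Emp}[thm]{}

\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\isom}{\overset{\sim}{\to}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Tannakian Formalism and Weyl Character Formula]
{The Tannakian Formalism and the Weyl Character Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


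\begin{abstract}
Fix an abstract group $\Gm$ and a connected reductive group $G$ over an algebraically closed field $K$ of characteristic zero.
Kazhdan, Larsen and Varshavsky proved that a homomorphism of Grothendieck semirings $K_0^+[G]\to K_0^+[\Gm]$ preserving irreducibility is induced by a
homomorphism $\Gm\to G(K)$, unique up to conjugation. This note gives a short proof of their theorem. The Parthasarathy--Ranga Rao--Varadarajan theorem
and the convex geometry of the original argument are replaced by a one-line computation with the Weyl character formula.
\end{abstract}

\maketitle

\section*{Introduction}

Consider an automorphic representation of a split connected reductive group over a global function field $F$, and write $\hat G$ for the dual group and $\Gm_F$ for the absolute Galois group.
In its weak form, the Langlands correspondence provides one $\ell$-adic representation of $\Gm_F$ for each representation $\om$ of $\hat G$.
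In its strong form, it requires all of them to come from a single homomorphism $\Gm_F\to\hat G(\Qlb)$.

Kazhdan, Larsen and Varshavsky \cite{KLV} showed that the weak form gives the strong one whenever irreducible $\om$ yield irreducible Galois representations.
They deduced this from their main theorem, stated below as Theorem~\ref{main}: for a connected reductive group $G$ and an abstract group $\Gm$, a homomorphism of
Grothendieck semirings $K_0^+[G]\to K_0^+[\Gm]$ which preserves irreducibility is induced by a homomorphism from $\Gm$ to $G$.

The purpose of this note is to give a simpler proof of that theorem, in full generality and from textbook results only.
The essential problem is to read off the dominance order from the semiring. In \cite{KLV} this is done by comparing all tensor powers of two irreducible
representations $V_\mu$ and $V_\la$. It takes two lemmas on convex hulls and Kumar's theorem \cite{Ku}, formerly the conjecture of Parthasarathy, Ranga Rao and Varadarajan (PRV).
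We use a single tensor product instead:
\begin{quote}
$\la-\mu$ is a sum of simple roots if and only if, for some $\nu$, all constituents of $V_\mu\otimes V_\nu$ occur in $V_\la\otimes V_\nu$.
\end{quote}
The reason is that for $\nu$ far from the walls, the highest weights of $V\otimes V_\nu$ are just the weights of $V$ shifted by $\nu$.
This criterion detects the order with \emph{integral} coefficients, whereas that of \cite{KLV} detects the order with real coefficients.
So it also gives the simple roots, for which \cite{KLV} appeals to the PRV theorem a second time.

The rest of the proof becomes shorter as well. A Zariski closure takes the place of the Tannakian category, and one comparison of dimensions yields both the uniqueness of the homomorphism and the
assertion about its image.

The criterion has predecessors in other contexts. The closest is due to Fritz \cite[proof of Prop.~3.3]{Fr}. In classifying tropical points of the semiring of Schur positive polynomials, he derives
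from Pieri's rule the ``only if'' part for $\GL_n$, with a tensor power of the standard representation in place of $V_\nu$, and deduces additivity much as in our Step~1.
Kaveh and Khovanskii \cite{KK} had earlier compared sets of constituents after tensoring with an auxiliary representation, using the PRV theorem.
The decomposition of $V\otimes V_\nu$ is a special case of a classical formula of Brauer. From \cite{KLV} we keep the overall plan, the formula (\ref{coroot}) for coroots,
and the device of adjoining the center of $G$ to $\Gm$. Everything we take from there is proved again below.

\section{Main results}

Throughout, the ground field $K$ is algebraically closed and has characteristic zero. Representations are finite-dimensional over $K$, and those of algebraic groups are rational.

\begin{Emp}
\label{semiring}
{\bf Grothendieck semirings.}
(a) Let $\Gm$ be an abstract group or a linear algebraic group. The Grothendieck semiring $K_0^+[\Gm]$ is the free commutative monoid on the isomorphism classes of irreducible representations of $\Gm$, which we call its
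\emph{irreducible} elements. The class $[V]$ of a representation $V$ is the sum of its composition factors, or \emph{constituents}, and $[V]\cdot[V']=[V\otimes V']$.
The unit $1$ is the class of the trivial representation $\one$. We write $\rho^*$ for the map of semirings given by pullback along a group homomorphism $\rho$.

(b) Suppose that a homomorphism $\phi$ between two such semirings sends irreducibles to irreducibles. Then the constituents of $\phi(x)$ are the images of those of $x$, and $\phi(x)$ is irreducible only if $x$ is.
The equality $\phi(1)=1$ is automatic, because $1$ is the only nonzero idempotent.
\end{Emp}

We prove the following two results, which are Theorems 1.2 and 1.5 of \cite{KLV}. In both, conjugation means conjugation by an element of $G(K)$.

\begin{thm}
\label{kgroups}
For connected reductive groups $G$ and $H$ over $K$, every isomorphism of semirings $\phi:K_0^+[G]\isom K_0^+[H]$ has the form $\sigma^*$ for an isomorphism $\sigma:H\isom G$, and any two such $\sigma$ are conjugate.
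\end{thm}

\begin{thm}
\label{main}
Suppose that $G$ is a connected reductive group over $K$, that $\Gm$ is an abstract group, and that a semiring homomorphism $\phi:K_0^+[G]\to K_0^+[\Gm]$ sends irreducibles to irreducibles.

Then $\phi=\rho^*$ for some homomorphism $\rho:\Gm\to G(K)$. Any two such $\rho$ are conjugate, and for each of them $G^{\der}$ lies in the Zariski closure of $\rho(\Gm)$.
\end{thm}

\begin{Emp}
{\bf Remark.} The two corollaries in \cite[\S4]{KLV}, including the one on Galois representations, use only the statement of Theorem~\ref{main}. They too are therefore independent of the PRV theorem.
\end{Emp}

\section{Recovering a connected reductive group from its semiring}

This section contains the proof of Theorem~\ref{kgroups}. As is recorded in \cite{KLV}, this theorem was proved earlier by McMullen \cite{Mc} and by Handelman \cite{Ha}.
We have not consulted those two papers, and compare our proof with that of \cite{KLV}, whose authors name brevity among its merits relative to them.
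A later account by Richarz \cite[Appendix~B]{Ri} follows \cite{KLV} and also uses the PRV theorem.

\begin{Emp}
\label{notation}
{\bf Notation.}
(a) Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. They determine the weight lattice $X=X^*(T)$, the monoid $X^+$ of dominant weights, the set $\Delta$ of simple roots, the Weyl group $W$,
and the half-sum $\delta$ of the positive roots. We write $\mu\leq\la$ if $\la-\mu\in\sum_{\al\in\Delta}\Z_{\geq0}\,\al$.

(b) For each finite set $P\subset X$ there is $\nu\in X^+$ with $\nu+P\subset X^+$, for example a large multiple of $2\delta$. In particular, every weight is a difference of two dominant weights.

(c) For $\la\in X^+$, let $V_\la$ be the irreducible representation of highest weight $\la$. For a representation $V$ of $G$, let $P(V)\subset X$ be its set of weights, and let
$S(V)\subset X^+$ be the set of highest weights of its constituents. Then $\la+\mu$ is the greatest element of $S(V_\la\otimes V_\mu)$.
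\end{Emp}

\begin{Emp}
\label{classical}
{\bf Three classical theorems.} The first two are stated in \cite{Hu} for semisimple Lie algebras. They carry over to $G$ because its center acts on $V_\la$ by a character.

(a) (Weights, \cite[21.3]{Hu}.) For $\la\in X^+$, the set $P(V_\la)$ consists of those $\beta\in X$ which satisfy $w\beta\leq\la$ for all $w\in W$.

(b) (Weyl character formula, \cite[24.3]{Hu}.) In the integral domain $\Z[X\otimes\Q]$, put $A_x=\sum_{w\in W}\sgn(w)e^{wx}$. Then $A_\delta\neq0$, and $A_\delta\ch V_\la=A_{\la+\delta}$ for all $\la\in X^+$.

(c) (Isomorphism theorem, \cite[Thm.~9.6.2]{Sp}.) Let $H$ be a second connected reductive group, with data $T',B',X',\Delta'$ as above. Let $f:X\isom X'$ be a group isomorphism such that $f(\Delta)=\Delta'$ and
\[
\langle f(\al)^\vee,f(\la)\rangle=\langle\al^\vee,\la\rangle\quad\text{for all }\al\in\Delta,\ \la\in X.
\]
(Such an $f$ intertwines the simple reflections, so it matches all roots and coroots.)
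Then $f$ is induced by an isomorphism $H\isom G$ carrying $(B',T')$ to $(B,T)$, which is unique up to conjugation by $T(K)$.
\end{Emp}

\begin{prop}
\label{order}
For $\la,\mu\in X^+$, we have $\mu\leq\la$ if and only if
\[
S(V_\mu\otimes V_\nu)\subset S(V_\la\otimes V_\nu)\quad\text{for some }\nu\in X^+.
\]
\end{prop}

\begin{proof}
If the inclusion holds, then comparing greatest elements gives $\mu+\nu\leq\la+\nu$, that is, $\mu\leq\la$.

Suppose that $\mu\leq\la$. Then $P(V_\mu)\subset P(V_\la)$ by \ref{classical}~(a). Choose $\nu\in X^+$ with $\nu+P(V_\la)\subset X^+$, and let $V$ be either $V_\mu$ or $V_\la$.
Since $\ch V=\sum_{\beta\in P(V)}m_\beta e^\beta$ is $W$-invariant,
\[
\ch V\cdot A_{\nu+\delta}=\sum_{w\in W}\sgn(w)\sum_{\beta}m_\beta\, e^{w\beta}e^{w(\nu+\delta)}=\sum_{\beta}m_\beta A_{\nu+\beta+\delta}.
\]
All the weights $\nu+\beta$ are dominant, so division by $A_\delta$ gives $\ch(V\otimes V_\nu)=\sum_\beta m_\beta\ch V_{\nu+\beta}$. Therefore
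\[
S(V_\mu\otimes V_\nu)=\nu+P(V_\mu)\subset\nu+P(V_\la)=S(V_\la\otimes V_\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kgroups}]
We mark the objects attached to $H$ with a prime. The irreducible elements of either semiring form its unique additive basis, so there is a bijection $f:X^+\to X'^+$ with $\phi([V_\la])=[V'_{f(\la)}]$.
As $\phi$ is multiplicative,
\begin{equation}
\label{support}
f\bigl(S(V_\la\otimes V_\mu)\bigr)=S\bigl(V'_{f(\la)}\otimes V'_{f(\mu)}\bigr)\quad\text{for all }\la,\mu\in X^+.
\end{equation}

{\bf Step 1.} By (\ref{support}) and Proposition~\ref{order}, applied to both groups, $f$ is an isomorphism of ordered sets.
Taking greatest elements in (\ref{support}), we get $f(\la+\mu)=f(\la)+f(\mu)$. By \ref{notation}~(b), $f$ extends to a group isomorphism $f:X\isom X'$.

{\bf Step 2.} Writing $\beta\in X$ as a difference of dominant weights, we see from Step~1 that $\beta\geq0$ if and only if $f(\beta)\geq0$.
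The simple roots are the minimal elements of $\{\beta\in X:\beta>0\}$. Hence $f(\Delta)=\Delta'$.

{\bf Step 3.} Let $\al\in\Delta$, $\la\in X^+$ and $m\in\Z_{\geq0}$. The pairing of $2\la-m\al$ with $\al^\vee$ is $2(\langle\al^\vee,\la\rangle-m)$. Its pairing with any other simple coroot is non-negative,
because the off-diagonal Cartan integers are non-positive. Thus
\begin{equation}
\label{coroot}
\langle\al^\vee,\la\rangle=\max\{m\in\Z_{\geq0}:2\la-m\al\in X^+\}.
\end{equation}
It follows that $\langle f(\al)^\vee,f(\la)\rangle=\langle\al^\vee,\la\rangle$ for $\la\in X^+$, and by linearity for all $\la\in X$.

{\bf Step 4.} Any isomorphism $\sigma:H\isom G$ is conjugate to one carrying $(B',T')$ to $(B,T)$, and conjugation does not change $\sigma^*$.
For $\sigma$ of this kind, the pullback of $V_\la$ has highest weight $\la\circ\sigma|_{T'}$. So $\sigma^*=\phi$ if and only if $\sigma$ induces $f$.
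Existence and uniqueness now follow from \ref{classical}~(c).
\end{proof}

\section{The Tannakian formalism via Zariski closures}

We now deduce Theorem~\ref{main}, whose hypotheses are in force for the whole section. We first treat injective $\phi$, and then reduce to that case.

\begin{Emp}
\label{standard}
{\bf Standard facts.} Let $H$ be a closed subgroup of $\GL(E)$.

(a) Every irreducible representation of $H$ is a constituent of some $(E\oplus E^*)^{\otimes n}$ (see \cite[Thm.~4.14]{Mi}). If $E$ is self-dual, it is thus a constituent of some $E^{\otimes n}$.

(b) If $E$ is semisimple, then the identity component $H^0$ is reductive, since its unipotent radical acts trivially on each irreducible summand of $E$.
Consequently all representations of $H$ are semisimple (see \cite[Cor.~22.43]{Mi}).

(c) If $\pi:\Gm\to H(K)$ has Zariski dense image, then representations of $H$ have the same invariant subspaces and the same intertwining maps for $\Gm$ as for $H$.
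So $\pi^*:K_0^+[H]\to K_0^+[\Gm]$ is injective and sends irreducibles to irreducibles.
\end{Emp}

\begin{prop}
\label{injective}
If $\phi$ is injective, then $\phi=\rho^*$ for some $\rho:\Gm\to G(K)$ with Zariski dense image, and every homomorphism $\Gm\to G(K)$ inducing $\phi$ is conjugate to $\rho$.
\end{prop}

\begin{proof}
Choose a faithful self-dual representation $V$ of $G$, and a semisimple representation $\pi:\Gm\to\GL(E)$ with $[E]=\phi([V])$. Let $H$ be the Zariski closure of $\pi(\Gm)$.
By \ref{standard}~(c), $E$ is semisimple for $H$, so \ref{standard}~(b) applies. We regard $K_0^+[H]$ as a subsemiring of $K_0^+[\Gm]$ by means of $\pi^*$.

{\bf Step 1.} \emph{The image of $\phi$ is $K_0^+[H]$.} By \ref{standard}~(a) for $G$, this image is additively generated by the constituents of the powers $\phi([V]^n)=[E^{\otimes n}]$. So it lies in $K_0^+[H]$.
If $L$ is an irreducible representation of $G$, then $\phi([L])\cdot\phi([L^*])$ has the constituent $\phi(1)=1$, so $\phi([L^*])$ is dual to $\phi([L])$ by Schur's lemma.
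Hence $E$ is self-dual, and the claim follows from \ref{standard}~(a) for $H$.

{\bf Step 2.} \emph{The group $H$ is connected.} By Step~1, any irreducible representation of the finite group $H/H^0$ has class $\phi([V_\la])$ for some $\la$.
For every $n\geq1$, the constituent $\phi([V_{n\la}])$ of its $n$-th power is again an irreducible representation of $H/H^0$. There are only finitely many of these, and $\phi$ is injective, so $\la=0$.
Thus $H/H^0$ is trivial.

{\bf Step 3.} \emph{Existence.} Theorem~\ref{kgroups} now provides an isomorphism $\sigma:H\isom G$ with $\sigma^*=\phi$. Then $\rho:=\sigma\circ\pi$ induces $\phi$ and has dense image.

{\bf Step 4.} \emph{Uniqueness.} Let $\tau:\Gm\to G(K)$ induce $\phi$. The irreducible summands of $V$ stay irreducible under $\tau$, so the pullback of $V$ is semisimple of class $[E]$, and we may identify it with $E$.
Then $G$ becomes a closed subgroup of $\GL(E)$ containing $\pi(\Gm)$. Hence $\tau=j\circ\pi$ for a closed embedding $j:H\hookrightarrow G$, and $j^*=\phi$.
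Since $\dim H=\dim G$ by Step~3 and $G$ is connected, $j$ is an isomorphism. By Theorem~\ref{kgroups} it is conjugate to $\sigma$, so $\tau$ is conjugate to $\rho$.
\end{proof}

\begin{Emp}
Write $Z$ for the center of $G(K)$, and $z_L$ for the character by which $Z$ acts on an irreducible representation $L$ of $G$. Following \cite{KLV}, define an additive map
$\wt\phi:K_0^+[G]\to K_0^+[\Gm\times Z]$ by setting $\wt\phi([L])=\phi([L])\boxtimes z_L$ for irreducible $L$. It sends irreducibles to irreducibles.
\end{Emp}

\begin{lemma}
\label{center}
The map $\wt\phi$ is an injective homomorphism of semirings.
\end{lemma}

\begin{proof}
Let $L$ and $M$ be irreducible representations of $G$. All constituents of $L\otimes M$ have central character $z_Lz_M$, so $\wt\phi$ is multiplicative because $\phi$ is.

For injectivity, it suffices to show that $\wt\phi([L])=\wt\phi([M])$ forces $L\cong M$. In that case $\wt\phi([L^*\otimes M])=\wt\phi([L^*\otimes L])$ has the constituent $1$, so $\wt\phi([N])=1$ for some constituent $N$ of $L^*\otimes M$.
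In particular $z_N=1$. Moreover, $\wt\phi([N\otimes N^*])=\wt\phi([N^*])$ is irreducible, hence so is $N\otimes N^*$. As the latter contains $\one$, we get $\dim N=1$.
Thus $N$ is trivial on both $G^{\der}$ and $Z$, which together generate $G$. So $N\cong\one$, and $L\cong M$ by Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{center} and Proposition~\ref{injective}, $\wt\phi$ is induced by a homomorphism $\wt\rho:\Gm\times Z\to G(K)$ with dense image. Its restriction to $\Gm$ induces $\phi$, which proves existence.

Now let $\rho:\Gm\to G(K)$ be any homomorphism inducing $\phi$. Then $(\gm,z)\mapsto\rho(\gm)z$ induces $\wt\phi$, so it is conjugate to $\wt\rho$ by Proposition~\ref{injective}.
Therefore $\rho$ is conjugate to $\wt\rho|_\Gm$, and $\rho(\Gm)Z$ is dense in $G$.
The commutator of two elements of $\rho(\Gm)Z$ lies in $\rho(\Gm)$. By density, the closure of $\rho(\Gm)$ contains every commutator of $G$, and hence contains $G^{\der}$.
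\end{proof}

\end{document}
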